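# Homogeneous balance, pole expansions and the closed-form solitary waves of a general fifth-order KdV equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** The closed-form solitary waves of the general fifth-order KdV (fKdV) equation are studied with no bound on the number of their poles. First, all solitary waves of homogeneous balance type are determined. Except for the Lax, Sawada–Kotera and Kaup–Kupershmidt equations, the only one is the sech² wave, and it exists exactly when $10ad=b(b+c)$. Outside one explicit curve of coefficients, this list contains every meromorphic solitary wave of finite order. Then, on that curve, three further equations with smooth explicit solitary waves are found. Finally, a necessary and sufficient condition is given for the Hirota transformation to produce a solution.

---

Direct methods such as the homogeneous balance (HB) method [1] start from an assumed form of the solution. With this method Yang, Zhang and Wang [2] obtained a sech² wave of the general fKdV equation under one constraint on its coefficients. Kichenassamy and Olver [3] gave necessary and sufficient conditions for waves of sech² shape. The simplified Hirota method supplies the solitons of the three integrable cases [4,5], and the tanh method supplies waves on a nonzero background [6]. Eremenko's method [7,8] assumes no form, but it requires finitely many Laurent series at the poles, and this fails where the known solitary waves exist. Is the constraint of [2] necessary, and are there other closed-form solitary waves? This letter answers both questions. The expansion in exponentials follows [3], the use of Nevanlinna theory follows [7], and the matching of principal parts is in the spirit of [9]. Auxiliary functions without poles are a standard device of value distribution theory [10].

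The equation under study is

$$u_t+au_{xxxxx}+buu_{xxx}+cu_xu_{xx}+du^2u_x=0,\qquad ad\ne0, \tag{1}$$

where the coefficients may be complex. Its three integrable cases are:

- Lax: $c=2b$, $10ad=3b^2$;
- Sawada–Kotera (SK): $c=b$, $5ad=b^2$;
- Kaup–Kupershmidt (KK): $2c=5b$, $5ad=b^2$.

With $\Sigma^2=(2b+c)^2-40ad$, the constraint (10) of [2] factors as $(\Sigma+c)(\Sigma+2b+c)^2=0$. It therefore says

$$10ad=b(b+c). \tag{2}$$

Put $\theta=k(x-ak^4t)$. The known waves under (2) and for KK [4] are, respectively,

$$u=\frac{15ak^2}{b+c}\,\mathrm{sech}^2\frac\theta2, \tag{3}$$

$$u=\frac{15ak^2}{b}\,\frac{1+2\cosh\theta}{(2+\cosh\theta)^2}. \tag{4}$$

By a *meromorphic solitary wave* we mean a nonzero solution $u(x-vt)$ whose profile is meromorphic of finite order in $\mathbb C$ and decays exponentially, with four derivatives, along some ray. Every quotient of finite sums of exponentials has finite order. A wave of the HB form $\alpha(\ln\omega)_{xx}$, with $\omega$ entire, has no residues, however complicated $\omega$ is.

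Rescale $t$ so that $a=1$, and integrate once:

$$u''''+buu''+\beta u'^2+gu^3=vu,\qquad \beta=\tfrac12(c-b),\quad g=\tfrac13d. \tag{5}$$

Exponential decay forces $v\neq0$. One or two of the exponentials $e^{kx}$ with $k^4=v$ decay along the ray, and they are nonresonant. We use the stable manifold theorem and Poincaré's linearization theorem [11]. After a complex rescaling we have $v=1$ and, far along the ray,

$$u=U(z_1,z_2)=z_1+z_2+\cdots,\qquad z_1=\gamma_1e^{x},\quad z_2=\gamma_2e^{\kappa x},\quad \kappa=\pm i,\quad\gamma_1\ne0. \tag{6}$$

The convergent power series $U$ is uniquely determined by (5), because $(m+\kappa n)^4\neq1$ for $m+n\ge2$. The wave is periodic in the complex plane exactly when $\gamma_2=0$.

For real coefficients and $v/a>0$, a wave that decays exponentially at both real ends has $\gamma_2=0$ at both. If it is meromorphic, it is rational in one exponential, so finite order is automatic.

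Uniqueness of $U$ has three consequences. Under (2), a wave with $\gamma_2=0$ is (3). For KK, such a wave is (4). For Lax, SK and KK, $U$ is the two-soliton solution [4,5] with wave numbers $1$ and $\kappa$, which have the same speed. **From here to Theorem 1 we assume that (1) is not Lax, SK or KK.**

Every pole of $u$ is double, since $u''''$ would dominate (5) at a simple pole and $u^3$ at a pole of order three or more. With $\xi$ the distance from the pole, write

$$u=A\Big(\xi^{-2}+\sum_{r\ge1}s_r\xi^{r-2}\Big),\qquad gA^2+(6b+4\beta)A+120=0. \tag{7}$$

We call $A$ the *amplitude*; it equals $-\alpha$ in [2]. Let $A^*$ be the other root and $\rho=A/A^*=gA^2/120$. Substitution in (5) expresses $(r+1)Q_A(r)s_r$ as a polynomial of weight $r$ in $v$ and the earlier $s_j$. Here $s_j$ has weight $j$, $v$ has weight 4, and

$$Q_A(r)=r^3-15r^2+(86+bA)r-120(1-\rho). \tag{8}$$

A positive integer root of $Q_A$ is called an *index* of $A$. The three roots add up to 15. The root sets $\{2,5,8\}$, $\{2,3,10\}$ and $\{3,5,7\}$ force Lax, SK and KK, respectively.

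We have $Q_A(2)=-120-2(b+c)A$ and $Q_A(1)=-168-(3b+2c)A$. By (7), some amplitude has index 2 exactly when (2) holds. Some amplitude has index 1 exactly when

$$392\,ad=(3b+2c)(13b+4c). \tag{9}$$

Off the curve (9), all residues therefore vanish. **Until Theorem 1 we assume $s_1=0$ at every pole.** If 2 is not an index, the recursion then gives

$$s_2=0,\qquad 5Q_A(4)s_4=1,\qquad Q_A(3)s_3=Q_A(5)s_5=0. \tag{10}$$

If also $s_3=0$, it gives $Q_A(6)s_6=Q_A(7)s_7=0$.

Let $R$ be a polynomial in $u$ and its derivatives with constant coefficients. Denote by $[R]$ the coefficient of $z_1$ in its expansion, so that $[R']=[R]$.

**Lemma.** *If $R$ has finitely many poles, it is constant. In particular $[R]=0$.*

*Proof.* Divide (5) by $u^2$. Where $|u|\ge1$, this bounds $|u|$ by a polynomial in the quantities $|u^{(j)}/u|$. For a function of finite order, these quotients have Nevanlinna proximity functions of at most logarithmic growth [10]. The same then holds for $u$ and for $R$. Having finitely many poles, $R$ is rational. It approaches a constant exponentially fast along the ray, so it is constant. ∎

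An amplitude *recurs* if infinitely many poles have it. The Lemma applied to $R=u$ shows that at least one amplitude recurs.

In this section and the next, we show that some amplitude must have index 2. Suppose first that only one amplitude $A$ recurs and that 2 is not an index of $A$.

If 3 is not an index either, then $u''-6u^2/A$ is regular at the poles of amplitude $A$. Its bracket is 1, contrary to the Lemma. If 3 is an index, then 5 is not, since the equation is not KK. So $s_5=0$, and

$$uu''-\tfrac34u'^2-3u^3/A-5As_4u \tag{11}$$

is regular at those poles. Its bracket is $-5As_4\ne0$, again a contradiction.

Suppose next that two different amplitudes $A_1,A_2$ recur and that neither has index 2 or 3. Each has at most one index among $5,6,7$, because two of these would make the third root 4, 3 or 2, and (10) excludes 4. With $F_j=u''-6u^2/A_j$, consider

$$R=\lambda_1F_1F_2+\lambda_2u\left(uu''-\tfrac32u'^2\right)+\lambda_3\left(u'u'''-\tfrac43u''^2\right)+\lambda_4u''+\lambda_5u^2 .$$

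At a pole of amplitude $A$ its principal part is

$$(6\lambda_4A+\lambda_5A^2)\xi^{-4}+A^2\sum_{r=4}^7(r+1)\ell_A(r)s_r\xi^{r-8},$$

where

$$\ell_A(r)=6\lambda_1(1-\rho)(r-6)+\lambda_2Ar-2\lambda_3r(r-2).$$

Let $V$ be the space of vectors $(\lambda_1,\lambda_2,\lambda_3)$ for which $\ell_A(r)=0$ whenever $r\in\{5,6,7\}$ is an index of $A=A_1$ or $A_2$. These are at most two conditions. Given a vector in $V$, choose $\lambda_4,\lambda_5$ to cancel the $\xi^{-4}$ term for both amplitudes. Then $R$ has no poles and is constant. Its coefficients of $z_1$ and $z_1^2$ give $\lambda_4=0$ and $\lambda_5=\lambda_3/3-\lambda_1$.

By (10), the cancellation now reads $\ell_A(4)+\lambda_5Q_A(4)=0$. Put $\Lambda=1/A_1+1/A_2$, so that $1-\rho=2-\Lambda A$. The condition becomes

$$48\lambda_1-40\lambda_3+A\left\{12\Lambda\lambda_1+4\lambda_2+\lambda_5(4b+120\Lambda)\right\}=0 .$$

It holds for two values of $A$, so $V$ is the line spanned by $(5,\,3b+75\Lambda,\,6)$. Hence both amplitudes have an index $r\in\{5,6,7\}$. Eliminating $bA$ by means of $Q_A(r)=0$, we find for this vector

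$$\ell_A(5)=45\left(\rho-\tfrac13\right),\qquad \ell_A(6)=90\left(\rho-\tfrac35\right),\qquad \ell_A(7)=135(\rho-1).$$

The two values of $\rho$ are reciprocal and different from 1. They cannot both lie in $\{\frac13,\frac35,1\}$, so this case is impossible.

In this section, the remaining case is excluded: two different amplitudes recur, neither has index 2, and one has index 3. Scale $u$ so that the latter amplitude is 1, and call the other $A$. Then

$$b=-10-40/A,\qquad\beta=-15+30/A,\qquad g=120/A,$$

$$Q_1=(r-3)(r^2-12r+40-40/A),\qquad Q_A=(r-12)(r^2-3r+10-10A).$$

By (10), $A\ne5,\frac75$. The value $A=2$ gives index 2, and $A=8$ gives KK. Hence neither amplitude has index 5. The values of $s_4$ for the amplitudes 1 and $A$ are

$$\sigma=2A(5A-7)\eta,\qquad \delta=(A-5)\eta,\qquad\text{where }\ \eta=\frac1{80(5A-7)(A-5)} .$$

Put $\mu=1-10/A$, so that $4\mu+1\neq0$, and define

$$G=u''-6u^2+10\sigma,\qquad T=uu''-\tfrac34u'^2-3u^3-5\sigma u .$$

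Differentiation and (5) give

$$T'=uG'-\tfrac12u'G,\qquad G''=2uG-4\mu T. \tag{12}$$

At a pole of amplitude 1, $T$ is regular by (11), and

$$G=-12s_3\xi^{-1}-6s_3^2\xi^2+g_3\xi^3+\cdots$$

for some $g_3$. The first identity in (12) gives $T'(0)=4g_3+24s_3\sigma$. The second gives $4\mu T=-24s_3^2-(4g_3+24s_3\sigma)\xi+\cdots$. Thus $(4\mu+1)T'(0)=0$, so $T'(0)=0$. It follows that

$$T,\qquad S=G^2+24\mu uT+4T,\qquad X=(G-10\sigma)T'$$

are all regular at the poles of amplitude 1. Their brackets are

$$[T]=-5\sigma\ne0,\qquad [S]=[X]=0.$$

Moreover $X$ has no residues, because (12) implies $2(4\mu+1)GT'=(G'^2-uG^2+8\mu GT)'$.

At a pole of amplitude $A$, the recursion gives

$$u=A\left(\xi^{-2}+\delta\xi^2+\varepsilon\xi^{r-2}+\tfrac13\delta^2\xi^6+O(\xi^7)\right).$$

Here $\varepsilon=0$ unless $(A,r)=(\frac{14}5,6)$ or $(\frac{19}5,7)$. In those two cases $\varepsilon$ may vary from pole to pole. Therefore

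$$G=6A(1-A)\left\{\xi^{-4}+(2A-25)\eta+\tfrac53\delta^2\xi^4\right\}+\varepsilon A\{(r-2)(r-3)-12A\}\xi^{r-4}+O(\xi^5),$$

$$T=3A^2(1-A)\left\{\xi^{-6}+3A\eta\xi^{-2}+(4A-5)\eta\delta\xi^2\right\}+\varepsilon A^2(r^2-2r+6-9A)\xi^{r-6}+O(\xi^3).$$

The principal part of $S$ is

$$12A^2(1-A)\left\{3(A-19)\xi^{-8}+\xi^{-6}+6\eta(2A^2-18A+25)\xi^{-4}+3A\eta\xi^{-2}\right\}+\varepsilon A^2y_r\xi^{r-8}.$$

If 9 is not an index, then $s_9=0$ and the principal part of $X$ is

$$36A^3(1-A)\left\{3(A-1)\xi^{-11}+\eta(9A^2-34A+5)\xi^{-7}+\eta\delta(7A^2-22A+20)\xi^{-3}\right\}+6\varepsilon A^3(1-A)x_r\xi^{r-11}.$$

In these formulas

$$y_r=12(1-A)\{(r-2)(r-3)-12A\}+24(A-10)(r^2-2r+9-12A),$$

$$x_r=(r-6)(r^2-2r+6-9A)-3\{(r-2)(r-3)-12A\}.$$

Let $D=d/dx$, so that $\xi^{-j}=(-D)^{j-1}\xi^{-1}/(j-1)!$. The principal part of each $R\in\{T,S,X\}$ can then be written $\{P_R(D)+\varepsilon E_R(D)\}\xi^{-1}$, with polynomials $P_R,E_R$ independent of the pole. We get $P_S(1)=A^2\psi$ and $P_X(1)=A^3(1-A)\chi$, where

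$$\psi=\frac{(A-1)(A^2+2A-14)}{28(5A-7)},\qquad \chi=\frac{A-1}{33600}+\frac{\eta}{20}(9A^2-34A+5)+18\eta\delta(7A^2-22A+20).$$

Let $A\ne\frac{14}5,\frac{19}5$. Then $P_S(D)T-P_T(D)S$ has no poles. The Lemma gives $P_S(1)[T]=0$, so $A^2+2A=14$. This $A$ is irrational, so 9 is not an index, and the same argument for $X$ gives $\chi=0$. But reduction modulo $A^2+2A-14$ yields

$$33600(5A-7)^2(A-5)\chi=525(41A-121)\neq0 .$$

Let $A=\frac{14}5$ or $\frac{19}5$. Form the determinant with rows $(P_R(D),E_R(D),R)$, $R=T,S,X$, letting the operators act on the last column. It has no poles, so the Lemma gives $P_S(1)E_X(1)-P_X(1)E_S(1)=0$. After removal of the row factors $A^2$ and $A^3(1-A)$, this minor is, in the two cases,

$$\begin{vmatrix}-\frac9{1750}&-\frac{14256}{25}\\[2pt] \frac{1087}{2156000}&\frac{81}5\end{vmatrix}>0,\qquad \begin{vmatrix}\frac{67}{1000}&\frac{27456}{25}\\[2pt] -\frac{1193}{1536000}&-\frac{418}5\end{vmatrix}<0 .$$

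This contradiction exhausts the cases. Some amplitude has index 2, and so (2) holds.

In this section, it is shown that $\gamma_2=0$ under (2). For real waves, this excludes oscillating tails. Scale the amplitude with index 2 to 1 and call the other $A=1/\rho$. Then $b=-60\rho$, $\beta=60\rho-30$, $g=120\rho$, and

$$Q_1=(r-2)(r^2-13r+60-60\rho),\qquad Q_A=r(r-2)(r-13)-120+120/\rho .$$

If $A\neq1$, then 2 is not an index of $A$. The case of a single amplitude, treated above, shows that the amplitude 1 recurs.

Assume $\gamma_2\neq0$. Then $u$ is not periodic, so it is even about at most one point. If an amplitude has no odd index $\ge3$, the recursion makes (7) even in $\xi$. Hence every recurring amplitude has such an index.

For the amplitude 1, the indices 3 and 5 give SK and Lax. So its odd index $n$ is at least 7, and $60\rho=n^2-13n+60$. For $n=7,9,11,13$ this gives

$$120/\rho=400,\ 300,\ \tfrac{3600}{19},\ 120,$$

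and for $n\ge15$ it gives $0<120/\rho<120$. On the other hand, an index $r=3,5,7,9,11,13$ of $A$ requires

$$120/\rho=150,\ 240,\ 330,\ 372,\ 318,\ 120,$$

and $r\ge15$ requires a negative value. The only match is $\rho=1$. Thus all but finitely many poles have amplitude 1, and at these $s_1=s_3=s_5=0$.

Let $n\ge9$. At such a pole, choose the invariants of a possibly degenerate Weierstrass function so that $\tilde u=\wp(\xi)+s_2$ has the same $s_2,s_4,s_6$ as $u$. Inserting $\tilde u$ in (5) leaves a polynomial in $\wp$ that is $O(\xi)$, hence zero. So $\tilde u$ solves (5), and the recursion gives $u-\tilde u=O(\xi^{n-2})$. Put

$$\Delta=u'(u'''-12uu')'-u''(u'''-12uu').$$

This vanishes for $\tilde u$, since $\tilde u'''-12\tilde u\tilde u'=-12s_2\tilde u'$. Therefore $\Delta=O(\xi^{n-9})$ for $u$, and $\Delta$ is constant by the Lemma. But its coefficient of $z_1z_2$ is $2(1+\kappa)\ne0$, a contradiction.

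Let $n=7$, so that $(b,\beta,g)=(-18,-12,36)$. At $r=4$ and $r=6$ the recursion reads

$$60s_4+108s_2^2=1,\qquad 180s_2s_4+36s_2^3=s_2 .$$

Hence $12s_2\in\{0,\pm1\}$. The function $Y=u''-6u^2-u$ satisfies $Y''=(6u-1)Y$. Its principal parts are $-(12s_2+1)\xi^{-2}$, with integer coefficients.

The translates $u(x\pm2\pi iN)$, with the proper sign, equal $U(z_1,\nu z_2)$ with $\nu=e^{-2\pi N}$. For $\nu=0$ this is $U_0=\frac14\mathrm{csch}^2\frac{x-x_0}2$, for which $Y=0$. Let $C$ be a small circle around $x_0$. Solutions depend analytically on initial data, so on $C$ the translates have $Y=\nu y+O(\nu^2)$. Here $y''=(6U_0-1)y$ and $y=z_2(-2+O(z_1))$. These conditions determine $y$ as a nonzero multiple of

$$e^{\kappa x}(3\tau^2-6\kappa\tau-5),\qquad \tau=\coth\frac{x-x_0}2 ,$$

which has a double pole at $x_0$. Thus

$$\frac1{2\pi i}\oint_C(x-x_0)Y\,dx=\nu K+O(\nu^2),\qquad K\ne0 .$$

For large $N$ the left side is an integer, while the right side is nonzero and tends to zero. This is impossible, and $\gamma_2=0$. We have proved the following.

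**Theorem 1.** *Let $u$ be a meromorphic solitary wave of (1) without residues; in particular, $u$ may be any such wave of the HB form. Up to a complex translation, one of the following holds.*

1. *Condition (2) holds and $u$ is (3).*
2. *The equation is KK and $u$ is (4).*
3. *The equation is Lax, SK or KK, and $u$ is its two-soliton solution with wave numbers $k$ and $ik$.*

*Off the curve (9), the assumption on residues is unnecessary.*

For example, the Ito equation, $(a,b,c,d)=(1,3,6,2)$, has no meromorphic solitary wave.

In this section, waves with residues are constructed on the curve (9). Let $u$ be rational in one exponential and vanish at both ends. Suppose it has at most two poles per period and a nonzero residue.

Uniqueness of $U$, applied at both ends, shows that $u$ is even after a translation. Reflection reverses the sign of a residue, so it exchanges two distinct poles. As a function of $\cosh x$, the wave therefore has one double pole and a simple zero at infinity. After scaling $u$,

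$$u=\phi+\phi^2,\qquad \phi'^2=\phi^2(1+p\phi+q\phi^2),\qquad q\neq0 .$$

The residues are $\pm(2q-p)/(2q^{3/2})$, so $p\neq2q$. We use

$$(\phi^n)''=n^2\phi^n+n(n+\tfrac12)p\,\phi^{n+1}+n(n+1)q\,\phi^{n+2}.$$

The coefficient of $\phi$ in (5) vanishes, and those of $\phi^2,\dots,\phi^6$ give

$$\begin{aligned}
&\tfrac{15}2p+15+b+\beta=0,\\
&\tfrac{15}2p^2+65p+20q+b(\tfrac32p+5)+\beta(p+4)+g=0,\\
&\tfrac{105}2p^2+30pq+120q+b(\tfrac{13}2p+2q+4)+\beta(4p+q+4)+3g=0,\\
&168pq+24q^2+b(5p+8q)+4\beta(p+q)+3g=0,\\
&120q^2+(6b+4\beta)q+g=0 .
\end{aligned}$$

The fourth equation minus three times the fifth is $(p-2q)(168q+5b+4\beta)=0$. Together with the first and fifth, it shows that $b,c,d$ take the values

$$b_0=30p-168q+60,\qquad c_0=168q-45p-90,\qquad d_0=18q(36q-5p-10). \tag{13}$$

The second and third equations become

$$15p^2-114pq+216q^2+80p-208q=0,\qquad 13p^2-61pq+64q^2+8p-2q-8=0 .$$

Both conics pass through the excluded point $(2,1)$, and the line $p-q=1$ contains no other common point. Put $p=2+(w+1)h$ and $q=1+wh$ with $h\neq0$. The conics reduce to

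$$(117w^2-84w+15)h=-22w-26,\qquad (16w^2-35w+13)h=1-3w .$$

Eliminating $h$ gives

$$w^3+15w^2-753w+353=0, \tag{14}$$

$$p=\frac{29w^2-72w+27}{L},\qquad q=\frac{13w^2-34w+13}{L},\qquad L=16w^2-35w+13. \tag{15}$$

The cubic changes sign on $(-37,-36)$, $(0.4733,0.4735)$ and $(20,21)$. It has no integer root, so it is irreducible over $\mathbb Q$. Hence no nonzero rational polynomial of degree at most two vanishes at $w$. This shows that $L$, $q$, $p-2q$, $b_0$ and $d_0$ are nonzero, and every step above can be reversed. Using (14),

$$p^2-4q=8(1-3w)(13w^2-300w+139)/L^2 .$$

The quadratic factor is positive for $w<0$ and negative on $[0.4733,21]$. So $p^2>4q$ at all three roots. Since $1/\phi=-\frac12\big(p\pm\sqrt{p^2-4q}\,\cosh x\big)$, we obtain the following result.

**Theorem 2.** *Let $w$ be a root of (14), and define $p,q,b_0,c_0,d_0$ by (15) and (13). If $b\neq0$, $c/b=c_0/b_0$ and $ad/b^2=d_0/b_0^2$, then for every $k\neq0$ equation (1) has the solitary wave*

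$$u=\frac{ab_0k^2}{b}\,(\phi+\phi^2),\qquad \phi=\frac{-2}{p+\operatorname{sgn}(p)\sqrt{p^2-4q}\,\cosh k(x-ak^4t)}. \tag{16}$$

*For real coefficients and real $k$, it is real and smooth. Up to complex translation, these are all the waves rational in one exponential that vanish at both ends, have at most two poles per period, and have a nonzero residue.*

The rounded values are:

| $w$ | $p$ | $q$ | $c/b$ | $ad/b^2$ |
|---|---|---|---|---|
| $-36.12$ | $1.827$ | $0.822$ | $1.47$ | $0.286$ |
| $0.4734$ | $-34.88$ | $-10.85$ | $-0.41$ | $0.063$ |
| $20.65$ | $1.784$ | $0.794$ | $1.85$ | $0.349$ |

By uniqueness of $U$, these three equations are distinct, and none of them satisfies (2) or is KK. The waves (16) have residues, so they are not of the HB form. To our knowledge they are new.

In this section, Theorem 1 is applied to the Hirota transformation. Suppose $u=\alpha(\ln\omega)_{xx}\not\equiv0$ solves (1), where $\omega$ is any finite sum of exponentials of linear functions of $x$ and $t$. Write $\omega$ as a Laurent polynomial in algebraically independent exponentials.

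After multiplication by $\omega^7$, equation (1) is a homogeneous polynomial identity in $\omega$ and its derivatives. It therefore also holds for the part of $\omega$ supported on any edge of the Newton polytope. Since $u\not\equiv0$, the wave number in $x$ varies along some edge. That edge gives a nonzero solution $\alpha(\ln P(z))_{xx}$, where $P$ is a polynomial and $z=e^{k(x-vt)}$ with $k\neq0$. This is a meromorphic solitary wave without residues, so Theorem 1 applies. Conversely, (3) and (4) have the Hirota form, and Lax and SK satisfy (2).

**Corollary.** *The Hirota transformation gives a nonzero solution of (1) from a finite sum of exponentials if and only if $10ad=b(b+c)$ or the equation is KK.*

In [2] the Lax equation is printed with $(a,b,c,d)=(1,10,20,90)$, for which the Corollary allows no such solution. The correct value is $d=30$. Then (7) gives $\alpha=2$ or $6$, so the HB method does recover the Hirota transformation of the Lax equation.

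In summary, the solitary waves of HB type of the general fKdV equation have been determined for all coefficients with $ad\ne0$. The sufficient condition of [2] is also necessary, with KK as the only exception. Off the curve (9), the same list contains all meromorphic solitary waves. On that curve, three more equations have smooth explicit waves. One case is not settled here: waves on (9) that have residues and are not rational functions of one exponential with at most two poles per period. Waves on a nonzero background and waves with branch points lie outside the class considered.
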